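\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.4in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{ques}[tm]{Question}

\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\es}{\mathbb E}
\newcommand{\core}{\mathfrak C}
\newcommand{\pow}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pred}{\mathrm{pred}}
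\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Mad}{M_{\mathrm{ad}}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}

\title{Iterates of cores and the next admissible set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how far one can extend the classical theorem that a
mouse is a normal iterate of its core. Call an extender \emph{persistent}
if it overlaps a measurable $\kappa$, its natural length is the
$\kappa^+$ of its level, and the next admissible set over that level has
no new subset of $\kappa$.

We prove that (i) a sound mouse $K$ with $\rho_{k+1}^K=\om$ is the core of
a mouse which is not an iterate of $K$ if and only if $K$ has a total
persistent extender with critical point below $\rho_k^K$. No smallness
assumption is needed. We also prove that (ii) a mouse, with any projectum,
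is an iterate of its core whenever that core has no admissible level in
which an extender is persistent. The least mouse with such a level is the
core of a counterexample, so the bound is optimal. This answers a question
of Schlutzenberg in the negative.
\end{abstract}

\section{Introduction}

\subsection{Background and goals}

Iterating a sound mouse above its projectum produces unsound mice with the
same core. For small mice, nothing else does. Every mouse below $0^{\P}$,
the sharp for a strong cardinal, is a normal iterate of its core. The
companion statement for weasels is Jensen's theorem that below $0^{\P}$,
all universal weasels are normal iterates of the core model (see
\cite[Theorem 8.13]{cmip} and its proof). These theorems reduce questions
about arbitrary mice to questions about sound mice and iteration trees.

The theorems fail for larger mice. Steel constructed a universal weasel
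which is not an iterate of the core model, starting from an extender which
overlaps a measurable cardinal; see \cite[pp.~85--87]{cmip} and
\cite[Lemma 8.21]{cmfali}. Schindler observed in \cite{cmfali} that
Jensen's argument continues to work until some cardinal is strong up to a
measurable.

The closest earlier results are due to Schlutzenberg
\cite[\S11]{fsfni}. He proved that mice which are finitely generated over
their projecta are always iterates of their cores. For mice in general he
obtained two bounds.
\begin{enumerate}[label=--]
\item If a sound mouse projecting to $\om$ is the core of a non-iterate,
then it has a total extender of \emph{limit space type}, in the sense
recalled below \cite[Theorem 11.2]{fsfni}.
\item A counterexample can be built from a suitably small mouse which
satisfies ZFC and has a total measure $D$ and an extender $E$ with
$\crit(E)<\crit(D)$ and $\lh(D)<\lh(E)$
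\cite[Theorem 11.3, Corollary 11.4]{fsfni}. This also corrects the
hypothesis of \cite[Lemma 8.21]{cmfali}.
\end{enumerate}
He asked whether the first bound is attained, that is, whether the first
mouse with an extender of limit space type is already the core of a
non-iterate \cite[Question 15.8]{fsfni}.

We close the gap. Neither bound is optimal. The dividing line lies between
them, and is given by an admissibility condition.

\subsection{Results}

For a premouse $N$, let $\J_0(N)=N$. For $\gamma\geq1$, let $\J_\gamma(N)$
be the passive structure obtained by $\gamma$ steps of the Jensen
hierarchy above $N$. Let $\alpha(N)$ be the least $\gamma\geq 1$ such that
$\J_\gamma(N)$ is admissible, and let $\Ad(N)=\J_{\alpha(N)}(N)$.

\begin{dfn}
Following \cite[Definition 11.1]{fsfni}, an active premouse $N$ is of
\emph{limit space type} if there is $\kappa>\crit(F^N)$ such that $\kappa$
is measurable in $\Ult(N,F^N)$ and $\nu(F^N)=\kappa^{+N}$. We call $N$ and
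$F^N$ \emph{persistent} if in addition
\[ \pow(\kappa)\cap\Ad(N)\subseteq N. \]
In this case we call $\Ad(N)$ a \emph{persistent closure}.
\end{dfn}

The first theorem is a characterization which holds at every large
cardinal level covered by short extender mice.

\begin{tm}[Cores projecting to $\om$]\label{tm:omega}
Let $K$ be a $(k+1)$-sound $k$-mouse with $\rho_{k+1}^K=\om$. The
following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $k$-mouse $U$ with $\core_{k+1}(U)=K$ is an iterate of $K$.
\item There is no persistent $N\ins K$ such that $F^N$ is $K$-total and
$\crit(F^N)<\rho_k^K$.
\end{enumerate}
\end{tm}

The second extends the classical theorem, with no restriction on the
projectum.

\begin{tm}[Arbitrary projecta]\label{tm:general}
Let $U$ be a $k$-mouse and $C=\core_{k+1}(U)$. Suppose that no initial
segment of $C$ is a persistent closure. Then $U$ is an iterate of $C$, via
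a tree whose main branch does not drop and whose iteration map is the core
map.
\end{tm}

\begin{cor}\label{cor:question}
Let $M$ be the least sound mouse of limit space type. Then every mouse
whose core is $M$ is an iterate of $M$. So the answer to
\cite[Question 15.8]{fsfni} is no.
\end{cor}

The bound in Theorem \ref{tm:general} cannot be raised by even one level.

\begin{tm}[The least counterexample]\label{tm:least}
Suppose that some $\om$-mouse has a persistent initial segment. Let $\Mad$
be the least persistent closure which is an initial segment of an
$\om$-mouse. Then $\rho_2^{\Mad}=\om<\rho_1^{\Mad}$, and there is a
$1$-mouse with second core $\Mad$ which is not an iterate of $\Mad$. Thus
$\Mad$ is the least $\om$-mouse which is the core of a non-iterate.
\end{tm}

The broadest question raised in \cite{fsfni} is whether normal iterability
implies iterability for stacks. We do not settle that question, and
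nothing below depends on its answer.

\subsection{Notation and terminology}

We work in ZFC with the premice of \cite{fsfni}. They have Mitchell--Steel
indexing \cite{fsit,outline}, and superstrong extenders are allowed. Fine
structure for a type 3 premouse $P$ refers to its squash $\core_0(P)$. The
segment of $P$ of height $\eta$ is $P|\eta$, and $P||\eta$ is its passive
part. If $\kappa$ is the largest cardinal of $P$, then $\kappa^{+P}$ means
$\OR^P$. A cardinal is \emph{measurable in $P$} if it is the critical
point of a $P$-total extender on the sequence of $P$. We write
$\lambda(E)=i_E(\crit(E))$.

A \emph{$k$-mouse} is a countable, $k$-sound, $(k,\om_1+1)$-iterable
premouse, where $k<\om$. An \emph{$\om$-mouse} is a $(k+1)$-sound
$k$-mouse with $\rho_{k+1}=\om$, for some $k$. An \emph{iterate} of a
$k$-mouse is the last model of a $k$-maximal tree on it. For a tree $\Tt$
we write $\ex^\Tt_\eps=M^\Tt_\eps|\lh(E^\Tt_\eps)$, and $b^\Tt$ is the
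main branch. Models, extenders and maps without a superscript belong to
$\Tt$. Comparisons follow \cite[Remark 3.1]{fsfni}, and we delete their
padding.

\section{Proof outline}

For the counterexample, let $E$ be persistent, with measurable $\kappa$.
We look for a hull of $\Ult(K,E)$ which collapses $\kappa$ to some
$\theta$ but retains all subsets of $\theta$. Its collapse has a measure
at $\theta$ which no iterate of $K$ can have. The existence of such a hull
is expressed by a closed game. The closed player wins after an ultrapower
by the measure on $\kappa$, and admissibility reflects this fact.
Reflecting from this ultrapower is also a step in the earlier examples
\cite{cmfali,fsfni}. The game replaces their use of $\Pi^1_3$ trees and
core models.

For the converse, we compare $U$ with its core and suppose that $U$ moves,
with critical point $\theta$. As in the proof of
\cite[Theorem 11.2]{fsfni}, some extender $E_\eps$ on the other main
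branch overlaps $\theta$. We pull $\ex_\eps$ back to a premouse $\bar N$,
construct over $\bar N$ until a new subset of $\theta$ appears, and lift
the result by the iteration map of $U$. If the lift is illfounded or tall,
then $E_\eps$ is persistent. Otherwise the lift is an unsound initial
segment of $M_\eps$, and so equals $M_\eps$. This reproduces the original
situation at an earlier node of the tree, which cannot happen indefinitely.

\section{Fine structural preliminaries}

We first state the results that we quote.

\begin{fact}[{\cite[Theorems 1.1 and 14.1]{fsfni}}]\label{f:cond}
Every $n$-mouse $P$ is $(n+1)$-solid and $(n+1)$-universal. Let $\tau$ be
a cardinal of $P$. Let $H\in P$ be $n$-sound and $\tau$-sound, with
$\rho_{n+1}^H\leq\tau<\rho_n^H$. If there is a near $n$-embedding from $H$
to $P$ with critical point $\geq\tau$, then $H\pins P$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{stacks}}]\label{f:stacks}
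A $k$-mouse with a $(k,\om_1+1)$-strategy having strong hull condensation
has a $(k,\om_1,\om_1+1)^*$-strategy with the weak Dodd--Jensen property.
This applies to the unique strategy of an $\om$-mouse, so its countable
iterates by that strategy are mice.
\end{fact}

\begin{fact}\label{f:isc}
Let $N$ be an active initial segment of a mouse, or of a model of a tree
on a mouse or on a phalanx of mice. Then $F^N\rest\eta\in N$ for all
$\eta<\nu(F^N)$.
\end{fact}

Apart from type Z segments, this is the initial segment condition (ISC).
For those segments see \cite[Theorem 2.7]{ssz}. In the generality needed
here, the fact follows from Dodd-solidity of the first core
\cite[Theorem 10.1]{fsfni}, since it is preserved by core maps and
iteration maps.

\begin{fact}[{\cite[Facts 3.4 and 3.7]{fsfni}}]\label{f:param}
Let $P$ be an $n$-sound premouse, not necessarily iterable. Let $H$ be a
short extender weakly amenable to $P$, with $\crit(H)<\rho_n^P$. If
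$R=\Ult_n(P,H)$ is wellfounded and $(n+1)$-solid, then $p_{n+1}^R$ is in
the range of the ultrapower map.
\end{fact}

Let $\Tt$ be $k$-maximal on a $(k+1)$-sound $K$. Call a node $\gamma$
\emph{anchored} if either $(0,\gamma]^\Tt$ drops in model or degree, or
all critical points along it are $\geq\rho_{k+1}^K$. The \emph{tail} of
$\gamma$ consists of those $\eps$ such that $\eps+1\leq^\Tt\gamma$ and
$(\eps+1,\gamma]^\Tt$ has no drop of either kind.

\begin{fact}[\cite{fsit,outline}]\label{f:trees}\
\begin{enumerate}[label=(\alph*)]
\item If $\eps<\gamma$, then $M_\gamma||\lh(E_\eps)=\ex_\eps||\lh(E_\eps)$
and $E_\eps\rest\nu(E_\eps)\notin M_\gamma$. Also $\lh(E_\eps)$ is a
cardinal of $M_\gamma$, except that it can equal $\OR^{M_\gamma}$ when
$E_\eps$ is superstrong and $M_\gamma$ is type 2.
\item Let $\gamma$ be anchored, $d=\deg_\gamma$,
$\rho=\rho_{d+1}^{M_\gamma}$ and $\vec p=\vec p_{d+1}^{\,M_\gamma}$. Then
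$M_\gamma$ is $(d+1)$-solid. Either $\rho=\rho^K_{k+1}$ or
$\rho\leq\crit(E_\xi)$ for some $\xi<\gamma$. For $\eps$ in the tail of
$\gamma$,
\[ \rg(i^*_{\eps+1,\gamma})=\Hull^{M_\gamma}_{d+1}(\delta_\eps\cup\{\vec p\}), \]
where $\delta_\eps$ is the supremum of $\rho$ and the $\nu(E_\xi)$ for
$\xi<\eps$ in the tail. If the supremum is taken over the whole tail, the
hull is $M_\gamma$.
\item If $E$ and $G$ are used on opposite sides of a comparison and
$\nu=\min(\nu(E),\nu(G))$, then $E\rest\nu\neq G\rest\nu$.
\end{enumerate}
\end{fact}

The passive part of an active premouse satisfies $\mathrm{ZFC}^-$.
Consequently,
\begin{equation}\label{eq:levels}
\text{if }N\ins P\text{, then }\Ad(N)\ins P\text{ or }
P=\J_\gamma(N)\text{ for some }\gamma<\alpha(N).
\end{equation}

\begin{lem}\label{lem:long}
Let $N$ be as in Fact \ref{f:isc} and $F=F^N$. Suppose that
$\kappa>\crit(F)$ is measurable in $\Ult(N,F)$, and $\kappa^{+N}<\nu(F)$.
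Then the trivial completion of $F\rest\kappa^{+N}$ is the active extender
of a persistent $N'$ with $\Ad(N')\pins N$.
\end{lem}

\begin{proof}
Let $\mu=\crit(F)$ and $\nu=\kappa^{+N}$. Suppose $F$ has no generators in
$[\eta,\nu)$, where $\kappa<\eta<\nu$. Then $\Ult(N|\mu^{+N},F\rest\eta)$
includes $\nu$, belongs to $N$, and has size $\kappa$ there, which is
impossible. So $\nu$ is a limit of generators. As $\nu$ is a cardinal of
$N$, the ISC gives $N'\pins N$ with the required extender. The factor map
into $\Ult(N,F)$ is the identity on $\nu$, so $N'$ is of limit space type.
Since $N$ is active, $\Ad(N')\pins N$. Finally,
$\pow(\kappa)\cap N\subseteq N|\nu\subseteq N'$.
\end{proof}

\begin{lem}\label{lem:J}
Let $N$ be a type 3 premouse with $\nu(F^N)=\kappa^{+N}$. Suppose that
$\pow(\kappa)\cap\J_\beta(N)\subseteq N$. Then $\J_\beta(N)$ is a
premouse.
\end{lem}

\begin{proof}
Let $\nu=\nu(F^N)$. We check by induction that $\J_\gamma(N)$ is sound for
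$\gamma<\beta$. Its projecta are $\geq\nu$, which settles the case
$\gamma=0$. Let $\gamma>0$, and let $X\prec_1\J_\gamma(N)$ include $\nu$.
If $N\in X$, then $N\subseteq X$ and $X$ collapses to some
$\J_{\gamma'}(N)$. Otherwise $X$ is $N||\xi$ for some $\xi$. So $X$
collapses to $\J_\gamma(N)$ or to one of its elements. With this
condensation property, Jensen's soundness proof for the levels of $L$
applies.
\end{proof}

The next lemma is a form of Ville's truncation lemma; see \cite{barwise}.

\begin{lem}\label{lem:trunc}
Let $R$ be an illfounded fine structural ultrapower of $\J_\beta(\bar N)$,
where $\beta\geq1$. Suppose that the image $N$ of $\bar N$ lies in the
wellfounded part of $R$. Then that wellfounded part includes $\Ad(N)$.
\end{lem}

\begin{proof}
The standard levels of $R$ above $N$ are the $\J_\gamma(N)$ for $\gamma$
below some limit $\gamma_0$. There are nonstandard levels, but no least
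one. Suppose $\J_{\gamma_0}(N)\models\forall x\in a\,\exists y\,\varphi$,
with $\varphi$ a $\Sigma_0$ formula. Every nonstandard level contains
witnesses for all $x\in a$. So the least level which $R$ sees to contain
such witnesses is standard. Hence $\J_{\gamma_0}(N)$ is admissible.
\end{proof}

For a general study of admissible mice and their embeddings, see
\cite{weasels}. We need only the following.

\begin{lem}\label{lem:down}
Let $A=\Ad(N)$ be a persistent closure and $P$ a premouse. Suppose that
$g:P\to A$ is either $\Sigma_2$-elementary, or $\Sigma_1$-elementary and
cofinal. Then $P=\Ad(N^*)$ for a persistent $N^*$ with $g(N^*)=N$.
\end{lem}

\begin{proof}
As $N$ is the last active level of $A$, we have $N=g(N^*)$ for some $N^*$.
Everything then follows from $\Sigma_1$-elementarity, except for the
admissibility of $P$. The instances of $\Sigma_0$-collection are $\Pi_3$,
so they pass downward under $\Sigma_2$-elementary maps.

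Suppose that $g$ is cofinal and $P$ is inadmissible. Let $\lambda$ be
least such that there is a $\Sigma_1$-definable (in parameters) unbounded
$f:\lambda\to\OR^P$. For $\xi<\lambda$, minimality ensures that $P$
contains $f\rest\xi$, together with witnesses to its values. The same
definition over $A$ therefore gives a total unbounded function on
$\sup g``\lambda\leq g(\lambda)$. This contradicts the admissibility of
$A$.
\end{proof}

\section{Counterexamples from persistent extenders}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{tm:omega}, \textup{(a)}$\Rightarrow$\textup{(b)}]
Suppose that (b) fails, and let $N$ be the least witness. Write $E=F^N$,
$\mu=\crit(E)$ and $\nu=\nu(E)=\kappa^{+N}$. By Lemma \ref{lem:long} and
minimality,
\begin{equation}\label{eq:nomeas}
N\text{ has no measurable cardinal in }(\mu,\kappa).
\end{equation}
Let $A=\Ad(N)$. Since $K$ defines a new real and $N$ is persistent,
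\eqref{eq:levels} gives $A\ins K$. Let $D\in\es^N$ be the order $0$
measure on $\kappa$ in $\Ult(N,E)$. By persistence, $D$ is total on $A$.
The ultrapower $A'=\Ult_0(A,D)$ is wellfounded, because it embeds into an
initial segment of the iterate of $K$ given by $D$. Let $i:A\to A'$ be the
ultrapower map.

Let $\langle Z_\xi\rangle_{\xi<\nu}$ list $\pow(\kappa)\cap N$ in order of
construction. For $Y\subseteq\nu$ put
\[ \Gen(Y)=\{i_E(f)(a)\mid a\in[Y]^{<\om},\ f\in N,\ f:[\mu]^{|a|}\to\mu\}. \]
Consider the following game. Player II first chooses
$\theta\in(\mu,\kappa)$. In round $n$, player I chooses
$X_n\in\pow(\theta)\cap N$, and II replies with $\xi_n<\nu$. Player II
must ensure that for all $n$,
\[ Z_{\xi_n}\cap\theta=X_n\quad\text{and}\quad
\Gen(\theta\cup\{\kappa,\xi_0,\dots,\xi_{n-1}\})\cap\kappa=\theta. \]
The set of legal positions is definable over $N$, so it belongs to $A$.

Player II wins the corresponding game for $i(N)$. She chooses
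$\theta=\kappa$. Each move of I is then some $Z_\xi$, and she answers with
$i(\xi)$. The first rule holds since $i(Z_\xi)\cap\kappa=Z_\xi$. For the
second, $i$ fixes the functions $f$ in the definition of $\Gen$. So the
generated ordinals below $i(\kappa)$ lie in $\rg(i)\cap i(\kappa)=\kappa$.

We now reflect this. For a legal position $p$ with I to move, put
$p\in W_\zeta$ if I has a move after which every legal reply leads into
$\bigcup_{\zeta'<\zeta}W_{\zeta'}$. This is a $\Sigma_1$ recursion over
$A$. Let $W=\bigcup_{\zeta<\OR^A}W_\zeta$. By $\Sigma_1$-collection, II
can answer any move from a position outside $W$ and remain outside $W$.

Suppose every legal opening $\langle\theta\rangle$ is in $W$. By
collection they all lie in one $W_\zeta$. Apply $i$ to
$\langle W_{\zeta'}\rangle_{\zeta'\leq\zeta}$. As $A'$ is wellfounded, I
can defeat any strategy of II in the game for $i(N)$ by decreasing ranks.
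This is a contradiction. So II wins the game for $N$.

Fix a run won by II in which I lists all of $\pow(\theta)\cap N$. Put
\[ Y=\theta\cup\{\kappa\}\cup\{\xi_n\mid n<\om\},\qquad
K'=\Ult_k(K,E),\qquad U=\Ult_k(K,E\rest Y). \]
Let $\sigma:U\to K'$ be the factor map. It is a $k$-embedding, and $K'$ is
a $k$-mouse by Fact \ref{f:stacks}, so $U$ is a $k$-mouse. The ultrapower
map $K\to U$ is also a $k$-embedding. It preserves the solidity of
$p_{k+1}^K$ and the real coding $K$. That real is not in $K'$, hence not
in $U$. So $\core_{k+1}(U)=K$.

Because $E$ is total and $\mu<\rho_k^K$, we have
$\rg(\sigma)\cap\lambda(E)=\Gen(Y)$. Thus $\crit(\sigma)=\theta$ and
$\sigma(\theta)=\kappa$. Each $Z_{\xi_n}$ is in $\rg(\sigma)$, so
\[ \pow(\theta)\cap U=\pow(\theta)\cap K'=\pow(\theta)\cap N. \]
Also $\theta$ is a limit cardinal of $K'$. Apply Fact \ref{f:cond} to the
restrictions of $\sigma$ to levels projecting to $\theta$. It follows that
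$\theta^{+U}=\theta^{+N}$ and $U|\theta^{+U}=K|\theta^{+U}$.

Let $\bar D=\sigma^{-1}(D)$. This is a $U$-total measure on $\theta$, with
$\lh(\bar D)\leq\lh(D)<\OR^N$. By \eqref{eq:nomeas}, $\bar D\notin\es^K$.
So the first disagreement between $K$ and $U$ occurs in
$(\theta^{+U},\lh(\bar D)]$, and hence strictly between $\theta^{+U}$ and
$\theta^{++U}$. But by Fact \ref{f:trees}(a), the first disagreement
between $K$ and a proper iterate is at a cardinal of that iterate, or at
its height. So $U$ is not an iterate of $K$.
\end{proof}

\section{Comparisons in which both sides move}

Both positive results will follow from the next proposition.

\begin{prop}\label{prop:main}
Let $U$ be a $k$-mouse, $K=\core_{k+1}(U)$, $\pi:K\to U$ the core map, and
$\rho=\rho_{k+1}^K$. Let $(\Tt,\Uu)$ be a countable successful comparison
of $(K,U)$, with common last model $Q$. Suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
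\item neither main branch drops in model or degree, $i^\Tt$ and $i^\Uu$
are the identity on $\rho$, and $i^\Tt=i^\Uu\circ\pi$;
\item if $\eps+1<\lh(\Tt)$ and $\eps$ is not anchored, then $\ex_\eps$
belongs to an admissible proper segment of $M_\eps$.
\end{enumerate}
If $\Uu$ is non-trivial, then there are $\alpha+1\in b^\Tt$ and a
persistent $N\ins\ex_\alpha$ such that $\Ad(N)\ins M_\alpha$ and
$F^N\rest\nu(F^N)=E_\alpha\rest\nu(F^N)$.
\end{prop}

\begin{proof}
Let $h=i^\Uu$, $\theta=\crit(h)$ and $\kappa=h(\theta)$. Let $G$ be the
first extender used along $b^\Uu$. Put
\[ B=U||\theta^{+U}=Q||\theta^{+Q},\qquad B'=Q||\kappa^{+Q}. \]
Call a node $\gamma$ of $\Tt$ \emph{reflecting} if it is anchored and,
writing $d=\deg_\gamma$:
\begin{enumerate}[label=--]
\item $\rho_{d+1}^{M_\gamma}\leq\theta$ and
$M_\gamma||\kappa^{+M_\gamma}=B'$;
\item there are a $d$-sound premouse $P$ and a $d$-embedding
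$g:P\to M_\gamma$ with $P||\theta^{+P}=B$, $g\rest B=h\rest B$ and
$p_{d+1}^{M_\gamma}\in\rg(g)$.
\end{enumerate}
By (i), the last node is reflecting, as witnessed by $U$ and $h$. Our
first claim carries the opening argument of \cite[Theorem 11.2]{fsfni}
over to arbitrary reflecting nodes.

\begin{clm}\label{clm:overlap}
Let $\gamma$ be reflecting. Then there is $\eps$ in the tail of $\gamma$
such that, with $E=E_\eps$ and $\mu=\crit(E)$, we have
$\mu<\theta<\kappa<\nu(E)$ and
\begin{equation}\label{eq:range}
i_E(Y)\cap h(\eta)^{<\om}\in h``B\quad\text{for all }
Y\in\pow(\mu^{<\om})\cap Q\text{ and }\eta<\theta^{+U}.
\end{equation}
\end{clm}

\begin{proof}
Fix $P,g$ as above, and let
$X=\Hull_{d+1}^{M_\gamma}(\theta\cup\{\vec p_{d+1}^{\,M_\gamma}\})$. Then
$X\subseteq\rg(g)$, so $\theta\notin X$. By Fact \ref{f:trees}(b), some
$\eps$ in the tail has $\nu(E_\eps)>\theta$. Take the least one, and let
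$j=i^*_{\eps+1,\gamma}$. The same fact gives $\rg(j)\subseteq X$. So
$\mu\leq\theta$, and we can define $\sigma=g^{-1}\circ j$.

Suppose $\mu=\theta$. Then $\sigma\rest\theta$ is the identity. For
$Y\in\pow(\theta^{<\om})\cap Q$ we get
\[ h(Y)=g(\sigma(Y)\cap\theta^{<\om})=j(Y)\cap\kappa^{<\om}. \]
As $\nu(G)\leq\kappa$, the extenders $E$ and $G$ contradict Fact
\ref{f:trees}(c). So $\mu<\theta$, and hence $\mu^{+Q}<\theta$.

By Fact \ref{f:isc}, $E\rest\theta\in Q$, and so $E\rest\theta\in B$. Its
section at $Y$ is $j(Y)\cap\theta^{<\om}=\sigma(Y)\cap\theta^{<\om}$. So
the section of $h(E\rest\theta)$ at $Y$ is $j(Y)\cap\kappa^{<\om}$. If
$\nu(E)\leq\kappa$, this puts $E\rest\nu(E)$ into $Q$, which is
impossible. So $\kappa<\nu(E)$.

The later critical points in the tail are therefore above $\kappa^{+Q}$.
Hence
\[ i_E(Y)\cap h(\eta)^{<\om}=j(Y)\cap h(\eta)^{<\om}
=h(\sigma(Y)\cap\eta^{<\om}).\qedhere \]
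\end{proof}

Let $\alpha$ be the ordinal $\eps$ obtained by applying this proof to the
last node. So $\alpha+1\in b^\Tt$.

\begin{clm}\label{clm:meas}
$U$ has a limit cardinal above $\theta$, and $\kappa$ is measurable in
$\Ult(\ex_\alpha,E_\alpha)$.
\end{clm}

\begin{proof}
In the notation above, $h(\sigma(\mu))=j(\mu)\geq\nu(E_\alpha)>\kappa$. So
$\sigma(\mu)$ is a limit cardinal of $U$ above $\theta$.

By the ISC, the normal measure $D$ of $G$ is on the sequence of the model
from which $G$ is taken. The level of $D$ is type 1, with largest cardinal
$\theta^{+U}$. Also $\lh(E_0^\Uu)>\theta^{+U}$, because $G$ is $U$-total
and $U|\theta^{+U}$ is passive. So if $G\neq E_0^\Uu$, then Fact
\ref{f:trees}(a) gives $\lh(D)<\lh(E_0^\Uu)$. In either case $D\in\es^U$.

Thus $\kappa$ is measurable in $Q$. The critical points on $b^\Tt$ after
$E_\alpha$ are inaccessibles above $\kappa$. So $\kappa$ is measurable in
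$M_{\alpha+1}$, and hence in $\Ult(\ex_\alpha,E_\alpha)$.
\end{proof}

If $\nu(E_\alpha)>\kappa^{+Q}$, Lemma \ref{lem:long} finishes the proof.
So assume that $\nu(E_\alpha)\leq\kappa^{+Q}$. Then $\ex_\alpha$ has no
cardinal above $\kappa^{+Q}$, so by Fact \ref{f:trees}(a),
\begin{equation}\label{eq:short}
\lh(E_\xi)\leq\kappa^{+Q}\text{ for all }\xi<\alpha.
\end{equation}

Let $H$ be the $(\theta,\kappa)$-extender derived from $h$. Along $b^\Uu$,
the extenders which move the current image of $\theta$ have their
generators below $\kappa$. The remaining ones have critical points above
$\kappa^{+Q}$. Since $\theta<\rho_k^U$, it follows that
\begin{equation}\label{eq:ult}
B'=\Ult(B,H),\text{ with ultrapower map }h\rest B.
\end{equation}
In particular, $h\rest B:B\to B'$ is cofinal. It is also elementary.

For the next two claims, fix any $\eps\leq\alpha$ such that $E=E_\eps$
satisfies $\mu=\crit(E)<\theta<\kappa<\nu(E)$ and \eqref{eq:range}. Let
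$N=\ex_\eps$. There are two possibilities. Either $N$ is type 2 with
passive part $B'$, or else $\nu(E)=\kappa^{+Q}$. In the second case
$\eps=\alpha$ by \eqref{eq:short}, and $N$ is of limit space type by Claim
\ref{clm:meas}. In both cases $\core_0(N)$ has the same universe as $B'$.

\begin{clm}\label{clm:pull}
There is a premouse $\bar N$ of the same type as $N$ such that
$\core_0(\bar N)$ has the same universe as $B$, and $N=\Ult_0(\bar N,H)$
with ultrapower map $h\rest B$.
\end{clm}

\begin{proof}
Define $\bar E$ by $(a,Y)\in\bar E\iff h(a)\in i_E(Y)$, for finite tuples
$a$ from $\theta^{+U}$. For $\theta\leq\eta<\theta^{+U}$ we show that
\begin{equation}\label{eq:pull}
\sup h``\eta<\nu(E)\ \Longrightarrow\
\bar E\rest\eta\in B,\quad h(\bar E\rest\eta)=E\rest h(\eta),\quad
h(\eta)<\nu(E).
\end{equation}
Here $\sup$ denotes the strict supremum. Fix a bijection
$f:\theta\to\eta$ in $B$. Then $h\rest\eta=h(f)\circ f^{-1}\in Q$. By Fact
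\ref{f:isc}, $E\rest\sup h``\eta\in Q$. So $\bar E\rest\eta\in Q$. It is
coded by a subset of $\theta$, so it belongs to $B$. The equation follows
section by section from \eqref{eq:range}. The inequality follows because
$E\rest\nu(E)\notin Q$.

If $N$ is type 3, then \eqref{eq:pull} applies to every $\eta$. So the
preimage of the predicate of $\core_0(N)$ is amenable to $B$, and $h$
preserves its bounded pieces.

Suppose $N$ is type 2, with $\nu(E)=\zeta+1$. Let $\bar\zeta$ be least
such that $h(\bar\zeta)\geq\zeta$. Applying \eqref{eq:pull} to $\bar\zeta$
gives $h(\bar\zeta)=\zeta$ and $E\rest\zeta\in h``B$. So the constants of
$N$, including its witness to the ISC, are in $h``B$. For $\xi<\mu^{+Q}$,
the subsets of $\mu^{<\om}$ in $Q|\xi$ can be coded as the sections of a
single such set. By \eqref{eq:range}, the restriction of $E\rest h(\eta)$
to sets in $Q|\xi$ is therefore in $h``B$, for every $\eta<\theta^{+U}$.
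Each bounded piece of the amenable code of $E$ is computed from one of
these restrictions. So again the preimage predicate is amenable, and $h$
preserves its bounded pieces.

In both cases $h\rest B$ is a cofinal $\Sigma_0$-elementary map from the
preimage structure to $\core_0(N)$, and hence is $\Sigma_1$-elementary. By
the downward preservation of the premouse axioms \cite[\S\S2--3]{fsit},
the preimage is $\core_0(\bar N)$ for a premouse $\bar N$. Now use
\eqref{eq:ult}.
\end{proof}

\begin{clm}\label{clm:step}
Either $N$ is persistent and $\Ad(N)\ins M_\eps$, or $\eps$ is reflecting.
\end{clm}

\begin{proof}
Let $d=\deg_\eps$. We first note that
\begin{equation}\label{eq:project}
\text{either }\Ad(N)\ins M_\eps\text{, or }\eps\text{ is anchored and }
\rho_{d+1}^{M_\eps}\leq\kappa.
\end{equation}
Indeed, if the first alternative fails, then $\eps$ is anchored by (ii).
By Fact \ref{f:trees}(b) and \eqref{eq:short}, the projectum is then below
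$\kappa^{+Q}$, and hence at most $\kappa$. By \eqref{eq:levels} and
\eqref{eq:project}, if $N$ is persistent then $\Ad(N)\ins M_\eps$. So
assume that $N$ is not persistent.

We now find a premouse $P\trianglerighteq\bar N$ and $n<\om$ such that
\begin{enumerate}[label=--]
\item $P$ is $n$-sound, $P||\theta^{+P}=B$, and
$\rho_{n+1}^P\leq\theta<\rho_n^P$;
\item $R=\Ult_n(P,H)$ equals $\J_\beta(N)$ for some $\beta<\alpha(N)$,
with $R\ins M_\eps$ and $R||\kappa^{+R}=B'$;
\item the ultrapower map $g:P\to R$ agrees with $h$ on $B$.
\end{enumerate}
If $N$ is type 2, take $P=\bar N$ and $n=0$.

Suppose $N$ is type 3. If some $\J_{\bar\beta}(\bar N)$ defines a subset
of $\theta$ outside $\bar N$, let $P$ be the first such level, and choose
$n$ with $\rho_{n+1}^P\leq\theta<\rho_n^P$. Otherwise let
$P=\J_{\om_1}(\bar N)$ and $n=0$. By Lemma \ref{lem:J} and its proof, $P$
is an $n$-sound premouse. Form $R=\Ult_n(P,H)$, which might be illfounded,
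with ultrapower map $g$.

Any function into $B$ which is used in this ultrapower is coded by a
subset of $\theta$ lying in $P$, so the function belongs to $B$. By Claim
\ref{clm:pull}, it follows that $g\rest B=h\rest B$, that $\bar N$ is
lifted to $N$, and that $\pow(\kappa)\cap R\subseteq N$. As $N$ is not
persistent, $\Ad(N)\not\subseteq R$. So $R$ is wellfounded by Lemma
\ref{lem:trunc}, and $R=\J_\beta(N)$ with $\beta<\alpha(N)$. Since
$\alpha(N)$ is countable, this excludes the second choice of $P$. No
$\J_\gamma(N)$ with $\gamma<\beta$ defines a new subset of $\kappa$, so
\eqref{eq:levels} and \eqref{eq:project} give $R\ins M_\eps$. Thus $P$ and
$n$ are as required.

In either case $P$ and $R$ have the same subsets of $\theta$, so $H$ is
weakly amenable to $P$. The new $\mathrm r\Sigma_{n+1}$ subset of $\theta$
defined over $P$ is also defined over $R$. So
\[ \rho_{n+1}^R\leq\theta<\kappa<\rho_n^R. \]
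If $R\pins M_\eps$, then $R$ is sound. If $R=M_\eps$, then
\eqref{eq:project} shows that $\eps$ is anchored and $n\leq d$. So in all
cases $R$ is $(n+1)$-solid, and Fact \ref{f:param} gives
$p_{n+1}^R\in\rg(g)$. Therefore
\[ \theta\notin\Hull_{n+1}^R(\theta\cup\{\vec p_{n+1}^{\,R}\}), \]
and $R$ is not $(n+1)$-sound. This forces $R=M_\eps$ and $n=d$. So $P$ and
$g$ witness that $\eps$ is reflecting.
\end{proof}

Suppose that some node $\gamma\leq\alpha$ is reflecting, and take the
least one. Claim \ref{clm:overlap} yields $\eps<\gamma$. By
\eqref{eq:short}, $E_\eps$ is type 2, so it is not persistent. By Claim
\ref{clm:step}, $\eps$ is reflecting, a contradiction. In particular
$\alpha$ is not reflecting, and Claim \ref{clm:step} for $\alpha$ gives
the conclusion.
\end{proof}

\section{Cores projecting to $\om$}

\begin{proof}[Proof of Theorem \ref{tm:omega}, \textup{(b)}$\Rightarrow$\textup{(a)}]
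Let $U$ have core $K$, and suppose that $U$ is not an iterate of $K$. Let
$(\Tt,\Uu)$ be their comparison. The two mice define the same new real at
degree $k+1$. So the last models agree and neither main branch drops. Both
iteration maps preserve $p_{k+1}$ by solidity, so they commute with the
core map. Every node of $\Tt$ is anchored, and $\Uu$ is non-trivial. Let
$\alpha$ be given by Proposition \ref{prop:main}. We trace the persistent
extender back to $K$, by an argument modelled on the proof of closeness
\cite[Lemma 6.1.5]{fsit}.

Let $\beta=\pred(\alpha+1)$, $P=M_\beta$, $\mu=\crit(E_\alpha)$ and
$\tau=\mu^{+P}$. So $\mu<\rho_k^P$. A \emph{witness} is a persistent
closure $\Ad(N)$ with $\crit(F^N)=\mu$ and $\mu^{+N}=\tau$. Some initial
segment of $M_\alpha$ is a witness. Let $\gamma\geq\beta$ be least such
that this holds of $M_\gamma$, and let $A$ be the least witness with
$A\ins M_\gamma$.

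\smallskip
\emph{If $A\pins M_\gamma$, then $\rho_2^A\leq\tau$.} Otherwise
$\cHull_2^A(\tau\cup\{p_1^A\})$ belongs to $A$, and so does its
$\tau$-core $\bar A$. By Fact \ref{f:cond}, $\bar A\pins A$. By Lemma
\ref{lem:down}, $\bar A$ is a witness, contrary to the choice of $A$.

\smallskip
\emph{If $\gamma>\beta$, then $A\pins M_\gamma$.} Suppose $A=M_\gamma$,
and take $\xi\geq\beta$ in the tail of $\gamma$. By Lemma \ref{lem:down},
$M^*_{\xi+1}$ is a persistent closure and
$\mu\in\rg(i^*_{\xi+1,\gamma})$. As $\mu<\nu(E_\beta)\leq\nu(E_\xi)$, we
must have $\mu<\crit(E_\xi)$. Then $M^*_{\xi+1}$ is a witness and
$\beta\leq\pred(\xi+1)<\gamma$, contrary to the choice of $\gamma$.

\smallskip
We next show that $P$ has a total persistent extender $F^N$ with critical
point $\leq\mu$, such that $\Ad(N)$ either equals $P$ or belongs to
$\core_0(P)$. The witness $A$ provides this except in two cases.
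\begin{enumerate}[label=--]
\item Suppose $\gamma>\beta$. For $\xi\in[\beta,\gamma)$ we cannot have
$\lh(E_\xi)>\tau$, since $A$ projects to $\tau$ or below and would then be
a segment of $M_\xi$. So $\lh(E_\beta)=\tau$, the extender $E_\beta=F^P$
is type 2, and $\gamma=\beta+1$.
\item Suppose $\gamma=\beta$ and $A\pins P$, but $A\notin\core_0(P)$. Then
$P$ is type 3 and $\nu(F^P)=\tau$.
\end{enumerate}
In both cases $A\pins\Ult(P,F^P)|\lambda(F^P)$, and its persistent
extender is total there. By elementarity, $P|\crit(F^P)$ has a total
persistent extender. As $\crit(F^P)\leq\mu$, this extender is as required.

Fix such an $N$, and let $j=i_{0\beta}:K\to P$. Recall that
$\rho_k^P=\sup j``\rho_k^K$. If $\Ad(N)=P$, then Lemma \ref{lem:down}
shows that (b) fails. Otherwise choose $\eta<\rho_k^K$ with
$\mu\leq j(\eta)$. Let $\chi=\eta^{+K}$ if this is below $\rho_0^K$, and
let $\chi$ be the largest cardinal of $\core_0(K)$ if not. Then
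$\crit(F^N)^{+P}\leq j(\chi)$, so the totality of $F^N$ is decided by
$P|j(\chi)$. The existence of a persistent closure whose extender has
critical point $\leq j(\eta)$, and whose totality is so decided, is a
$\Sigma_1$ statement about $j(\eta)$ and $j(\chi)$. Pulling it back to
$K$, we again see that (b) fails.
\end{proof}

\section{Arbitrary projecta}

\begin{proof}[Proof of Theorem \ref{tm:general}]
We may assume that $U\neq C$. Let $\rho=\rho_{k+1}^U$ and let $\pi:C\to U$
be the core map.

Call a premouse \emph{small} if none of its proper segments is a
persistent closure. An active $P$ is small as soon as
$P|\crit(F^P)^{+P}$ is small, by coherence. So smallness is $\Pi_1$ over
$\core_0(P)$, and it passes in both directions along fine structural
embeddings. Hence $U$ is small, as are all the models of the trees
considered below. By Lemma \ref{lem:long}, their active levels $N$ satisfy
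\begin{equation}\label{eq:small}
\text{if }\kappa>\crit(F^N)\text{ is measurable in }\Ult(N,F^N)
\text{, then }\nu(F^N)\leq\kappa^{+N}.
\end{equation}

In particular there are no superstrong extenders. Also no tree on $U$ has
two cofinal wellfounded branches. For by the branch uniqueness theorem
\cite[\S6]{outline}, the common part model of such a tree would have a
strong cardinal below unboundedly many measurables, contradicting
\eqref{eq:small}. So the strategy for $U$ always picks the only cofinal
wellfounded branch. It has strong hull condensation, since wellfoundedness
pulls back under tree embeddings. By Fact \ref{f:stacks}, we can iterate
$U$ with the weak Dodd--Jensen property.

Compare the phalanx $((U,{<}\rho),C,\rho)$ with $U$, as in the classical
proof of universality \cite[\S8]{fsit}, obtaining trees $\Tt$ and $\Uu$.
That proof shows that $b^\Tt$ is rooted at $C$ and does not drop, and that
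$M^\Tt_\infty\ins M^\Uu_\infty$. The subset of $\rho$ coding $C$ is
definable over $M^\Tt_\infty$ and is not in $U$. So the last models are
equal and $b^\Uu$ does not drop. The last model has projectum $\rho$, so
$i^\Uu$ is the identity on $\rho$. Both iteration maps preserve standard
parameters, so $i^\Tt=i^\Uu\circ\pi$.

We show that $\Tt$ can be regarded as a tree on $C$. Suppose that
$\mu=\crit(E_\xi)<\rho$. Then $\xi+1\notin b^\Tt$. Let $\eta>\xi$ be least
such that $\eta+1\in b^\Tt$, and let $\mu'=\crit(E_\eta)$. Since
$\pred(\eta+1)\leq\xi$, we have
\[ \mu<\rho\leq\mu'<\nu(E_\xi). \]
If $E_\eta$ is not type 1, then by the ISC, $\mu'$ is a limit of
measurables in $\ex_\eta$, and hence in $\ex_\xi$. This contradicts
\eqref{eq:small} for $\ex_\xi$. So $E_\eta$ is type 1, and $\ex_\eta$ has
exactly one cardinal above $\mu'$. By Fact \ref{f:trees}(a), $\eta=\xi+1$
and
\[ \mu'<\nu(E_\xi)<\lh(E_\xi)=(\mu')^{+\ex_\eta}=\nu(E_\eta)
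<\lh(E_\eta)<\lambda(E_\xi). \]
No later critical point lies in $[\nu(E_\xi),\nu(E_\eta))$, so no extender
is ever applied to $M_{\xi+1}$.

We can therefore replace each such model $M_{\xi+1}=\Ult_k(U,E_\xi)$ by
$\Ult_k(C,E_\xi)$. The new model embeds into the old one and agrees with
it below $\lambda(E_\xi)$. The result is a $k$-maximal tree on $C$, which
we again call $\Tt$, and $(\Tt,\Uu)$ is a comparison of $(C,U)$. The
unanchored nodes are exactly the nodes $\xi+1$ just considered. For these,
$\ex_{\xi+1}\in M_{\xi+1}|\lambda(E_\xi)$, which is an admissible proper
segment. So Proposition \ref{prop:main} applies.

Suppose $\Uu$ is non-trivial. Then some model of $\Tt$ has a persistent
closure as an initial segment. By smallness, this segment is the whole
model. Take the first such model. It is not $C$, by hypothesis, so it is
the image under an iteration map of an initial segment of an earlier
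model. By Lemma \ref{lem:down}, that segment is a persistent closure, a
contradiction. So $\Uu$ is trivial, $U=M^\Tt_\infty$ and $i^\Tt=\pi$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Corollary \ref{cor:question}]
No proper segment of $M$ is of limit space type, so no initial segment of
$M$ is a persistent closure. Apply Theorem \ref{tm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:least}]
The $\om$-mice are linearly ordered by $\ins$. By \eqref{eq:levels}, an
$\om$-mouse with a persistent segment $N$ also has $\Ad(N)$ as an initial
segment. So $\Mad$ is well defined. Write $A=\Mad=\Ad(N)$ and
$\nu(F^N)=\kappa^{+N}$.

Suppose $\rho_1^A\leq\kappa$. Then soundness gives a $\Sigma_1$-definable
injection of $\kappa^{+N}$ into $\kappa$. By admissibility the injection
belongs to $A$, contradicting persistence. So
$\rho_1^A>\kappa>\crit(F^N)$.

Let $C$ be the second core of $\cHull_2^A(\{p_1^A\})$. Then $C$ is an
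$\om$-mouse with $\rho_2^C=\om$, and it embeds $\Sigma_2$-elementarily
into $A$. By Lemma \ref{lem:down} it is a persistent closure, so $C=A$ by
minimality. Theorem \ref{tm:omega} with $k=1$ now gives the non-iterate.
Theorem \ref{tm:general} applies to every smaller $\om$-mouse.
\end{proof}

Theorem \ref{tm:omega} depends only on the total extenders of the core,
whereas Theorem \ref{tm:general} restricts its partial extenders too. This
leaves the following question.

\begin{ques}
Let $C$ be a $(k+1)$-sound $k$-mouse with $\rho_{k+1}^C>\om$. Is there a
similar necessary and sufficient condition for every $k$-mouse with core
$C$ to be an iterate of $C$, with no smallness assumption below
$\rho_{k+1}^C$?
\end{ques}

\end{document}
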